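\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,tikz,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}
\newcommand{\SC}{\operatorname{sum}}

\title{\bf Short proofs for bribeproof mechanisms on two-values domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A mechanism is \emph{bribeproof} if no agent can profitably pay another one to lie. Mihal\'ak, Penna and Widmayer proved that, when each agent is either selected or not and her cost is either $L$ or $H$, every weighted min-sum problem has an exact strongly bribeproof mechanism: break ties in a fixed order and pay each selected agent $(L+H)/2$.

We prove this theorem directly, in a few lines and without auxiliary results. Whenever a misreport changes the allocation, some liar loses $(H-L)/2$, and no agent can ever gain more than that. We also give a short proof that this payment is forced in the path auction, with no case analysis on how ties are broken.
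\end{abstract}

\section{Introduction}
A strategyproof mechanism removes the incentive to lie alone, but it may leave room for a deal between two agents. Suppose that two suppliers with costs $3$ and $4$ compete for a job, and that the lower bidder wins and is paid the higher bid. If the loser bids $8$ instead of $4$, she loses nothing and the winner earns $4$ more, which the two can share. Schummer~\cite{Sch00} called a mechanism \emph{bribeproof} if it admits no such deal, and showed that on rich domains only constant mechanisms qualify.

Mihal\'ak, Penna and Widmayer~\cite{MPW} found that optimization becomes possible when costs take only two values $L<H$. Their main positive result is the following.
\begin{quote}
For binary allocations, minimizing a weighted sum of costs with consistent ties and paying $(L+H)/2$ to every selected agent is \emph{strongly} bribeproof: two agents cannot profit even if both of them lie.
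\end{quote}
They also showed that the path auction leaves no other choice of payments.

\subsection{Our contribution}
We give simpler, self-contained proofs of both results at full strength. Statement numbers in citations of~\cite{MPW} refer to its arXiv version.
\begin{itemize}
\item \emph{The main theorem} (Theorem~\ref{th:main}, which is \cite[Theorem~12]{MPW}). The original proof shows that the algorithm is monotone and non-bossy. It then derives two further inequalities for pairs of agents by inspecting their possible allocations. Finally, it invokes two characterizations, one for single and one for joint misreports, each proved in four cases \cite[Theorems~4, 8 and~38]{MPW}. Our proof uses none of these steps. It compares the truthful and the manipulated allocation once, and finds a liar whose loss is as large as any partner's gain.

\item \emph{Uniqueness for the path auction} (Theorem~\ref{th:path}, which implies \cite[Theorem~14]{MPW}). The original proof takes several pages, branching on the tie-breaking rule and on the relative sizes of the payments. We let the payments choose the tie that we examine. Three type vectors and six inequalities then suffice.
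\end{itemize}
The idea of the first proof also yields the equivalence between strong bribeproofness and monotonicity plus non-bossiness \cite[Theorem~8]{MPW}. We include it as Theorem~\ref{th:equiv}, although neither of the two proofs needs it.

\subsection{Related work}
The constancy results for bribeproof mechanisms are due to Schummer~\cite{Sch00} and Mizukami~\cite{Miz03}. Goldberg and Hartline~\cite{GH05} studied coalitions with side payments for single-parameter agents, and Nisan and Ronen~\cite{NR01} introduced the path auction. The mechanism and the three theorems below come from~\cite{MPW}, and we know of no other proofs of them.

Our tools are standard. Adding two optimality inequalities is the usual route to weak monotonicity~\cite{BCL06}, and the strict inequality that we obtain is a many-agent form of the strong monotonicity of Lavi, Mu'alem and Nisan~\cite{LMN03}. The same two inequalities and the same use of the tie-breaking order appear in~\cite{MPW}, for a change in the type of one agent. The simplification comes from applying them to the whole misreport at once and reading the resulting terms as the liars' gains.

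Lemma~\ref{le:prices} and its argument are taken from~\cite{MPW}; what is new in Section~\ref{sec:path} is the way the prices are determined. The proof of Theorem~\ref{th:equiv} adapts the classical argument that, without money, strategyproofness and non-bossiness imply group strategyproofness; see P\'apai~\cite{Pap00} and, for general constraints, Root and Ahn~\cite{RA20}.

\subsection{Preliminaries}
Let $N=\{1,\ldots,n\}$ be the agents and let $\mathcal A\subseteq\{0,1\}^n$ be any nonempty set of feasible allocations. Agent $k$ is \emph{selected} in $a\in\mathcal A$ if $a_k=1$. Her private \emph{type} $\theta_k\in\Theta_k\subseteq\mathbb R$ is her cost for being selected. In a \textbf{two-values domain}, $\Theta_k=\{L,H\}$ for all $k$, where $L<H$. We write
\[
M:=\frac{L+H}{2},\qquad \delta:=\frac{H-L}{2}.
\]

A mechanism $(A,p)$ maps reports $\hat\theta\in\Theta_1\times\cdots\times\Theta_n$ to an allocation $A(\hat\theta)\in\mathcal A$ and to payments $p(\hat\theta)\in\mathbb R^n$ made to the agents. Given true types $\theta$ and reports $\hat\theta$, we call $k$ a \emph{liar} if $\hat\theta_k\ne\theta_k$. The \emph{gain} of any agent $k$, liar or not, is her change in utility:
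\[
g_k:=\bigl(p_k(\hat\theta)-A_k(\hat\theta)\,\theta_k\bigr)-\bigl(p_k(\theta)-A_k(\theta)\,\theta_k\bigr).
\]
The mechanism is \textbf{strongly bribeproof} if, for all $\theta$ and $\hat\theta$,
\begin{equation}\label{eq:bp}
\sum_{k\in C}g_k\le 0
\end{equation}
for every coalition $C$ of one or two agents that contains all the liars. It is \textbf{bribeproof} if this holds whenever there is only one liar. These are the definitions of~\cite{MPW}, with $|C|=1$ giving strategyproofness.

\section{Binary allocations}\label{sec:binary}
The following is the $(\frac12)$-linear mechanism of~\cite{MPW}.

\begin{definition}[midpoint mechanism]
A midpoint mechanism for an algorithm $A$ has payments $p_k(\theta)=f_k+M\cdot A_k(\theta)$, where the $f_k$ are arbitrary constants.
\end{definition}

Write $a=A(\theta)$ and $b=A(\hat\theta)$. On a two-values domain $M-\theta_k=\pm\delta$, so the gains in a midpoint mechanism are
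\begin{equation}\label{eq:gain}
g_k=(M-\theta_k)(b_k-a_k)\in\{-\delta,\,0,\,\delta\}.
\end{equation}

\subsection{Utilitarian problems}
\begin{definition}[weighted social cost, consistent ties]
An algorithm $A$ minimizes the weighted social cost with consistent ties if there are weights $\alpha_k\ge0$, real constants $\beta_x$ for $x\in\mathcal A$, and a total order $\preceq$ on $\mathcal A$ such that, for every $\theta$, the allocation $A(\theta)$ is the $\preceq$-first minimizer over $x\in\mathcal A$ of
\[
\SC(x,\theta):=\beta_x+\sum_{k\in N}\alpha_k x_k\theta_k .
\]
\end{definition}

\begin{theorem}[main theorem]\label{th:main}
For binary allocations and a two-values domain, if $A$ minimizes the weighted social cost with consistent ties, then every midpoint mechanism for $A$ is strongly bribeproof.
\end{theorem}

\begin{proof}
Let $a=A(\theta)$ and $b=A(\hat\theta)$. If $a=b$, all gains are zero, so assume $a\neq b$. By optimality,
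\[
\SC(a,\theta)\le\SC(b,\theta)\qquad\text{and}\qquad \SC(b,\hat\theta)\le\SC(a,\hat\theta).
\]
These are not both equalities, since the tie-breaking rule would then give $a\preceq b\preceq a$. Adding them cancels the constants $\beta_a$ and $\beta_b$ and leaves
\[
\sum_{k\in N}\alpha_k(\hat\theta_k-\theta_k)(b_k-a_k)<0 .
\]
As the weights are nonnegative, some agent $k$ has $(\hat\theta_k-\theta_k)(b_k-a_k)<0$. She is a liar, so $\hat\theta_k-\theta_k=2(M-\theta_k)$, and \eqref{eq:gain} gives $g_k=-\delta$. A coalition in \eqref{eq:bp} consists of $k$ and at most one other agent, who gains at most $\delta$. Its total gain is therefore at most $0$.
\end{proof}

\begin{remark}
The proof gives slightly more. A coalition of $c\geq2$ agents containing all the liars gains at most $(c-2)\delta$. Also, only the gap between the two values has to be common to the agents: if $\Theta_k=\{M_k-\delta,M_k+\delta\}$ and $p_k=f_k+M_kA_k$, the proof holds with $M_k$ in place of $M$.
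\end{remark}

\subsection{Non-bossy algorithms}
Optimality served only to find a liar who loses. Such a liar exists for a wider class of algorithms.

\begin{definition}[monotonicity, non-bossiness]
An algorithm is monotone if a selected agent stays selected when she alone lowers her report. It is non-bossy if the allocation stays the same whenever a single agent changes her report and her own allocation does not change.
\end{definition}

\begin{theorem}\label{th:equiv}
Let $(A,p)$ be a midpoint mechanism for binary allocations on a two-values domain. The following are equivalent: (i) it is bribeproof; (ii) $A$ is monotone and non-bossy; (iii) it is strongly bribeproof.
\end{theorem}

The proof is in Appendix~\ref{app:proofs}.

\section{Characterization for the path auction}\label{sec:path}
In the path auction each agent owns one edge of a network, and her type is the cost of that edge. A mechanism is \emph{exact} if it always selects a shortest $s$--$t$ path for the reported costs. Ties may be broken in any way, consistent or not. As in~\cite{MPW}, we study exact mechanisms on the \emph{diamond} of Figure~\ref{fig:diamond}, whose two paths are $\{1,2\}$ and $\{3,4\}$.

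\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.8]
\node[circle,draw] (s) at (0,0) {$s$};
\node[circle,draw] (t) at (5,0) {$t$};
\node[circle,draw] (u) at (2.5,1) {};
\node[circle,draw] (v) at (2.5,-1) {};
\draw (s) -- node[above] {$1$} (u);
\draw (u) -- node[above] {$2$} (t);
\draw (s) -- node[below] {$3$} (v);
\draw (v) -- node[below] {$4$} (t);
\end{tikzpicture}
\caption{The diamond, with each edge labelled by its owner.}
\label{fig:diamond}
\end{figure}

\begin{theorem}\label{th:path}
Let $\epsilon\ge0$, $\Theta_1=\Theta_2=\{L-\epsilon,H+\epsilon\}$ and $\Theta_3=\Theta_4=\{L,H\}$. If $(A,p)$ is an exact bribeproof mechanism for the diamond on this domain, then $(A,p)$ is a midpoint mechanism and $\epsilon=0$.
\end{theorem}

We first show that every agent faces a fixed price.

\begin{lemma}\label{le:prices}
For any finite sets $\Theta_k$, an exact bribeproof mechanism for the diamond has payments $p_k(\theta)=f_k+q_kA_k(\theta)$ for some constants $f_k$ and $q_k$.
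\end{lemma}

\begin{proof}
Suppose that $\theta$ and $\hat\theta$ differ only for agent $i$ and yield the same path. Then $g_k=p_k(\hat\theta)-p_k(\theta)$ for all $k$, and exchanging $\theta$ with $\hat\theta$ negates every gain. Applying \eqref{eq:bp} in both directions gives $g_i=0$ and $g_i+g_j=0$ for all $j\ne i$. Hence $p(\theta)=p(\hat\theta)$.

Now take any type vector at which a path $P$ is selected. One agent at a time, move the agents of $P$ to their lowest types and the others to their highest types. After each change $P$ is the unique shortest path, so the payments stay the same. The final vector depends only on $P$. Thus $p_k$ depends only on the selected path, that is, only on $A_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:path}]
Take the prices $q_k$ from Lemma~\ref{le:prices}. When a misreport switches the path, an agent of true type $\theta_k$ gains $q_k-\theta_k$ if she becomes selected, and loses this amount if she is dropped.

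Number the agents within each path so that $q_1\ge q_2$ and $q_3\ge q_4$. Let $\theta$ give agents $1$ and $3$ their low types and agents $2$ and $4$ their high types, so that both paths cost $2M$. After exchanging the names of the two paths if necessary, the mechanism selects $\{1,2\}$ at $\theta$, and
\[
\theta=(M-d,\;M+d,\;M-d',\;M+d'),\qquad\text{where }\{d,d'\}=\{\delta,\delta+\epsilon\}.
\]
Obtain $\theta^1$ from $\theta$ by raising agent $1$ to $M+d$, and obtain $\theta^4$ from $\theta$ by lowering agent $4$ to $M-d'$. At both of these vectors $\{3,4\}$ is the unique shortest path. Each row below is therefore a single lie that switches the path, and the last column is \eqref{eq:bp} for the liar and her partner.
\[
\begin{array}{c|cc|cc|c}
 &\text{true}&\text{reported}&\text{liar}&\text{partner}&\text{inequality}\\ \hline
\text{(a)}&\theta&\theta^1&1&3& q_3+d'\le q_1+d\\
\text{(b)}&\theta^4&\theta&4&1& q_1+d\le q_4+d'\\
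\text{(c)}&\theta^1&\theta&1&4& q_1-d\le q_4-d'\\
\text{(d)}&\theta&\theta^4&4&2& q_4-d'\le q_2-d\\
\text{(e)}&\theta&\theta^1&1&2& q_1+q_2\ge 2M\\
\text{(f)}&\theta&\theta^4&4&3& q_3+q_4\le 2M
\end{array}
\]
Since $q_4\le q_3$, both (a) and (b) are equalities and $q_3=q_4$. Since $q_2\le q_1$, both (c) and (d) are equalities and $q_1=q_2$. Now (b) and (c) read $q_1-q_4=d'-d$ and $q_1-q_4=d-d'$. So $d=d'$, which means $\epsilon=0$, and all four prices are equal. By (e) and (f), their common value is $M$.
\end{proof}

The limits on domains and coalitions established in \cite[Theorem~16, Corollaries~17 and~18]{MPW} follow at once.

\begin{corollary}\label{cor:limits}
The diamond has no exact bribeproof mechanism on the domain of Theorem~\ref{th:path} with $\epsilon>0$, nor on a domain where all agents have the same three possible types. On a two-values domain, no exact mechanism satisfies \eqref{eq:bp} for all coalitions of at most three agents, even with a single liar.
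\end{corollary}

\begin{proof}
The first claim is part of Theorem~\ref{th:path}. With three types $w_1<w_2<w_3$, Lemma~\ref{le:prices} gives one price $q_k$ on the whole domain. Restricting the mechanism to $\{w_1,w_2\}$ and to $\{w_1,w_3\}$ forces $q_k=(w_1+w_2)/2=(w_1+w_3)/2$, a contradiction.

For the last claim we use the deviation of~\cite{MPW}. Such a mechanism would be a midpoint mechanism. At $(L,L,L,L)$, a selected agent who reports $H$ loses $\delta$, while the two agents on the other path gain $\delta$ each.
\end{proof}

\section{Conclusion and open questions}
At the midpoint price all nonzero gains and losses have the same size, and a misreport that changes the allocation hurts one of the liars. That loss cancels the gain of one partner but not of two, which explains both Theorem~\ref{th:main} and its failure for coalitions of three.

Theorem~\ref{th:path} concerns a single network, and it would be interesting to determine which networks force the midpoint price. Our arguments do not address the question, raised in~\cite{MPW}, of whether makespan minimization with indivisible jobs admits an exact bribeproof mechanism.

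\appendix
\section{Postponed proof}\label{app:proofs}
\begin{proof}[Proof of Theorem~\ref{th:equiv}]
Throughout, $a=A(\theta)$ and $b=A(\hat\theta)$. By definition, (iii) implies (i).

Assume (i), and let $i$ be the only liar. If $\theta_i=H$, then $g_i\le0$ says $b_i\ge a_i$, which is monotonicity. If $a_i=b_i$, then $g_i=0$, and exchanging $\theta$ with $\hat\theta$ negates $g_j$ for each $j\ne i$. Applying \eqref{eq:bp} to $\{i,j\}$ in both directions gives $g_j=0$, so $a_j=b_j$ by \eqref{eq:gain}. This proves (ii).

Assume (ii). Then the allocation does not change when a selected agent lowers her report or an unselected agent raises hers. Call these moves \emph{safe}. We show that $a=b$ if no liar loses. Then either all gains are zero or some liar loses $\delta$, and (iii) follows from \eqref{eq:gain}.

Suppose that no liar loses. Obtain $\eta$ from $\theta$ by giving each liar $k$ type $L$ if $a_k=1$ and type $H$ if $a_k=0$. Safe moves lead from $\theta$ to $\eta$, so $A(\eta)=a$. An agent $k$ with $\hat\theta_k\neq\eta_k$ is a liar with $\theta_k=\eta_k$, so $(\theta_k,a_k)$ is $(L,1)$ or $(H,0)$. She does not lose, so $b_k=a_k$ by \eqref{eq:gain}. Hence safe moves also lead from $\hat\theta$ to $\eta$, and $b=A(\eta)=a$.
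\end{proof}

\end{document}
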